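\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amssymb,mathrsfs,mdframed}
\hideLIPIcs
\nolinenumbers

\newcommand{\fastf}[1]{\mathbf{F}_{#1}}
\newcommand{\lis}{\le_{is}}
\newcommand{\gis}{\ge_{is}}
\newcommand{\reg}[1]{\mathtt{#1}}

\title{A Short Proof of the Complexity of Nested Reset Counter Systems}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational complexity and cryptography}
\keywords{Nested counter systems, coverability, fast-growing complexity classes}

\begin{document}
\maketitle

\begin{abstract}
A nested reset counter system of order $k$ ($k$-NRCS) rewrites labelled unordered trees of height at most $k$. Balasubramanian and Schmidt recently proved that coverability for $k$-NRCS is $\fastf{\Omega_k}$-complete for every $k\ge1$, where $\Omega_k$ is a tower of $k$ copies of $\omega$.

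We give a short proof of both bounds. It uses a variant of the Hardy functions that is monotone in the ordinal argument. For the lower bound, this lets us forget the tree structure and reason about registers that hold ordinals and may decrease arbitrarily. One tree traversal and two small procedures then replace the hierarchy of gadgets in the original proof. For the upper bound, a single lemma on tree patterns turns bad sequences of trees into decreasing sequences of ordinals.
\end{abstract}

\section{Introduction}

Many decidable problems in verification and logic cannot be solved in elementary time. Reachability in lossy channel systems~\cite{CS08} and in Petri nets~\cite{CO21,Ler21} are well-known examples. The fast-growing complexity classes of Schmitz~\cite{Sch16} provide a scale for such problems, and a new problem is usually placed on this scale by reductions to and from a few master problems. All these classifications rest on the completeness proofs for the master problems. It is therefore useful to have proofs that are easy to check in full and easy to adapt.

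Balasubramanian and Schmidt~\cite{BS26} supplied master problems for an infinite family of classes. Let $\Omega_1=\omega$ and $\Omega_{k+1}=\omega^{\Omega_k}$. They introduced \emph{nested reset counter systems} (NRCS), which add resets to the nested counter systems (NCS) of Decker and Thoma~\cite{DT16}, and proved that coverability for NRCS of order $k$ is $\fastf{\Omega_k}$-complete. From this they derived bounds for broadcast networks, freeze LTL and several other models.

This paper gives a simpler proof of their theorem, for every $k\ge1$. Apart from basic ordinal arithmetic, we import only general facts about the fast-growing hierarchy, all stated in Section~\ref{sec:prelims}. We use no result about NRCS, well-quasi-orders or length functions.

\subparagraph{Related work.}
The closest work is~\cite{BS26}. Its lower bound evaluates Hardy functions on ordinals stored as unordered trees, which requires locating the smallest term of a Cantor normal form. This is done with copy gadgets and with comparator, smallest-child and biggest-child gadgets, the last three being constructed by a simultaneous induction. Its upper bound adapts the framework of~\cite{SS11} to nested multisets, by way of residuals, reflections, order types, derivatives and lean ordinals. Decker and Thoma~\cite{DT16} had earlier claimed that coverability for $(k+1)$-NCS is $\fastf{\Omega_k}$-hard. A flaw in their argument was pointed out in~\cite{BS26}, and Delpy, Muscholl and Sutre~\cite{DMS26} have since proved the claim.

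Several of our ingredients are borrowed. We keep the usual plan for lower bounds~\cite{Urq99,CS08,Schn10,HSS14}: compute a large budget, simulate a machine within it, and undo the computation to check that nothing was lost. Our tree traversal merges the operations \texttt{cp} and \texttt{min} of~\cite{DT16}, and our procedure for decreasing an ordinal follows the multiset ordering of Dershowitz and Manna~\cite{DM79}. Defining Hardy-like functions through smaller ordinals of bounded norm is an idea of Buchholz, Cichon and Weiermann~\cite{BCW94}, which Schmitz~\cite{Sch14} used for upper bounds. Our patterns resemble the descriptions of downward-closed sets of multisets in~\cite{FG09}. We split them by the greedy argument found in~\cite{RV17,BS26}, and ranking them by ordinals is a reification in the sense of Simpson~\cite{Sim88}.

\subparagraph{Our techniques.}
Hardy functions are not monotone in their ordinal index, so earlier reductions have to track the way in which errors alter the shape of a tree. We use instead a function $\Phi(\alpha,n)$ that is monotone for the ordinary order on ordinals. It steps from $\alpha$ to the largest smaller ordinal whose tree has at most $n$ children per node. Now \emph{every} decrease of an ordinal is harmless. In particular, the outcome of a comparison need not stay true after later errors, which is the requirement that complicates the gadgets of~\cite{BS26}. We never search for a smallest or biggest term. The procedure that steps down also serves as the comparison needed to step up again.

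For the upper bound, we cover the trees that can still extend a bad sequence by patterns, which are trees with some starred edges. Contracting the other edges turns a pattern into an ordinal, and excluding one more tree makes this ordinal smaller. The same function $\Phi$ then bounds the length of the sequence.

Section~\ref{sec:prelims} defines the model and $\Phi$. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and the upper bound. Section~\ref{sec:appl} draws a consequence for systems with fewer resets, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelims}

All trees are finite, rooted and unordered. The root has depth $0$, and $|t|$ is the number of nodes of $t$.

\subsection{Nested Reset Counter Systems}

A \emph{$k$-NRCS} consists of a finite set $Q$ of states and a finite set of transitions. Its \emph{configurations} are the $Q$-labelled trees of height at most $k$. To fire a transition, one chooses a path $v_0,\dots,v_i$ that starts at the root and carries the labels $p_0,\dots,p_i$ listed on the left of the transition. There are two kinds of transitions.
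\begin{itemize}
\item An \emph{update} $(p_0,\dots,p_i)\to(q_0,\dots,q_j)$, with $i,j\le k$, relabels $v_h$ by $q_h$ for all $h\le\min(i,j)$. If $i<j$, it attaches below $v_i$ a new path labelled $q_{i+1},\dots,q_j$. If $i>j$, it deletes the subtree at $v_{j+1}$.
\item A \emph{reset} $(p_0,\dots,p_i)\xrightarrow{p}(q_0,\dots,q_i)$, with $i<k$, relabels each $v_h$ by $q_h$ and deletes the subtrees at all children of $v_i$ labelled $p$.
\end{itemize}
We write $C\to C'$ for one such step. A $k$-NRCS without resets is a \emph{$k$-NCS}.

We write $C\lis D$ if $C$ can be obtained from $D$ by deleting subtrees. Equivalently, the roots have the same label, and the child subtrees of $C$ are $\lis$-below pairwise distinct child subtrees of $D$. We say that $C$ \emph{covers} $D$ if $C\to^*C'\gis D$ for some $C'$.

\begin{mdframed}
\textbf{Coverability for $k$-NRCS}\\
Given: a $k$-NRCS and configurations $C_{\mathit{init}}$ and $C_f$.\\
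Decide: does $C_{\mathit{init}}$ cover $C_f$?
\end{mdframed}

\subsection{Ordinals and Hardy Functions}

\subparagraph*{Ordinals and trees.}
All ordinals are below $\epsilon_0$. Each has a unique Cantor normal form $\omega^{\alpha_1}+\dots+\omega^{\alpha_r}$ with $\alpha_1\ge\dots\ge\alpha_r$. We call the $\omega^{\alpha_i}$ its \emph{terms} and the $\alpha_i$ its \emph{exponents}. The natural sum $\alpha\oplus\beta$ has the terms of $\alpha$ together with those of $\beta$. We use the following standard properties.
\begin{description}
\item[(O1)] The natural sum is strictly increasing in each argument. A finite natural sum of ordinals below $\omega^\beta$ is below $\omega^\beta$. Moreover, $\beta<\omega^\beta$.
\item[(O2)] Suppose that no exponent of $\kappa$ is below $\beta$. Then $\kappa\le\gamma<\kappa+\omega^\beta$ if and only if $\gamma$ consists of the terms of $\kappa$ and zero or more further terms with exponents below $\beta$.
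\end{description}

The \emph{value} of an unlabelled tree is $\omega^{\alpha_1}\oplus\dots\oplus\omega^{\alpha_r}$, where $\alpha_1,\dots,\alpha_r$ are the values of its child subtrees. A single node has value $0$. This is a bijection between trees and ordinals, so we may speak of the tree and the height of an ordinal. Deleting subtrees does not increase the value. With $\Omega_0=1$ and $\Omega_{h+1}=\omega^{\Omega_h}$, the ordinals of height at most $h$ are those below $\Omega_h$.

The \emph{width} $w(\alpha)$ is the largest number of children of a node in the tree of $\alpha$. We call $\alpha$ \emph{$n$-narrow} if $w(\alpha)\le n$, that is, if it has at most $n$ terms and its exponents are $n$-narrow.

\subparagraph*{Hardy and fast-growing functions.}
As in~\cite{Sch16}, the fundamental sequences of limit ordinals are given by $(\kappa+\omega^{\beta+1})[n]=\kappa+\omega^\beta\cdot(n+1)$ and $(\kappa+\omega^\lambda)[n]=\kappa+\omega^{\lambda[n]}$, where the last term is displayed and $\lambda$ is a limit. For a strictly increasing $g\colon\mathbb N\to\mathbb N$, the \emph{Hardy functions} are
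\[
g^0(n)=n,\qquad g^{\alpha+1}(n)=g^\alpha(g(n)),\qquad g^\lambda(n)=g^{\lambda[n]}(n).
\]
For finite $i$, the function $g^i$ is the $i$-th iterate of $g$. The \emph{fast-growing functions} relative to $g$ are $F_{g,\alpha}=g^{\omega^\alpha}$, which is a standard equivalent of their recursive definition. For $H(n)=n+1$ we write $F_\alpha=F_{H,\alpha}$. Thus $F_{g,\Omega_k}=g^{\Omega_{k+1}}$.%
\footnote{In~\cite{BS26} the fundamental sequences have $n$ in place of $n+1$. The resulting Hardy functions satisfy $\hat H^\alpha(n+1)=H^\alpha(n)+1$, by induction on $\alpha$, so the complexity classes are the same.}

\subparagraph*{A monotone variant.}
Only finitely many $n$-narrow ordinals lie below a given $\alpha>0$, since their height and width are bounded, and $0$ is one of them. Let $\pi_n(\alpha)$ be the largest. Clearly $\pi_n(\alpha)$ is monotone in both $n$ and $\alpha$. For instance, $\pi_3(\omega^2)=\omega\cdot3$ and $\pi_3(\omega\cdot3)=\omega\cdot2+1$. Define
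\[
\Phi_g(0,n)=n,\qquad \Phi_g(\alpha,n)=\Phi_g(\pi_n(\alpha),g(n))\quad\text{for }\alpha>0.
\]

\begin{lemma}\label{lem:phi}
Let $g$ be strictly increasing.
\begin{enumerate}
\item $\Phi_g$ is monotone in both arguments. In particular $\Phi_g(\alpha,n)\ge n$, and $\Phi_g(\alpha,n)\ge\Phi_g(\beta,g(n))$ for every $n$-narrow $\beta<\alpha$.
\item $\Phi_g(\alpha,n)\le g^\alpha(n)$.
\item If $g$ is the doubling function and $n>w(\alpha)+m$, then $\Phi_g(\alpha,n)\ge H^\alpha(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha\le\alpha'$ and $n\le n'$, and use induction on $\alpha'$. The case $\alpha'=0$ is clear. Otherwise the pair $(\pi_{n'}(\alpha'),g(n'))$ is componentwise at least $(\alpha,n)$ if $\alpha=0$, and at least $(\pi_n(\alpha),g(n))$ if $\alpha>0$. The induction hypothesis applies in both cases.

(2) We first show, by induction on the limit $\lambda=\kappa+\omega^\beta$, that every $n$-narrow $\gamma<\lambda$ is below $\lambda[n]$. We may assume $\gamma\ge\kappa$. By (O2), $\gamma$ is $\kappa$ followed by at most $n$ terms with $n$-narrow exponents below $\beta$. If $\beta=\beta'+1$, then $\gamma\le\kappa+\omega^{\beta'}\cdot n<\lambda[n]$. If $\beta$ is a limit, these exponents are below $\beta[n]$ by induction, and again $\gamma<\lambda[n]$.

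Hence $\pi_n(\lambda)=\pi_n(\lambda[n])$, and so $\Phi_g(\lambda,n)=\Phi_g(\lambda[n],n)$. Also $\Phi_g(\alpha+1,n)\le\Phi_g(\alpha,g(n))$ by (1). The claim follows by induction on $\alpha$.

(3) We use induction on $\alpha$, the case $\alpha=0$ being clear. Let $(\beta,m')$ be $(\alpha-1,m+1)$ if $\alpha$ is a successor and $(\alpha[m],m)$ if it is a limit, so that $H^\alpha(m)=H^\beta(m')$. In passing from $\alpha$ to $\beta$, no node gains more than $m$ children. Thus $w(\beta)\le w(\alpha)+m<n$. Since $m'\le n$, we get $2n>w(\beta)+m'$. By (1) and induction, $\Phi_g(\alpha,n)\ge\Phi_g(\beta,2n)\ge H^\beta(m')$.
\end{proof}

\subsection{Fast-growing Complexity Classes}

Let $\mathscr F_{<\alpha}$ be the class of functions computable in time bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. The class $\fastf\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$, and hardness refers to many-one reductions in $\mathscr F_{<\alpha}$. A \emph{Minsky machine} is a finite automaton with counters, initially zero, that it can increment, decrement and test for zero. We need two general facts, both for $\alpha\ge\omega$.

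\begin{proposition}[{\cite[Section~2.3.2]{Sch16}}]\label{prop:minsky}
The following problem is $\fastf\alpha$-hard: given a deterministic Minsky machine $M$ whose sum of counters stays bounded by $F_\alpha(|M|)$, decide whether $M$ halts.
\end{proposition}

\begin{proposition}[{\cite[Corollary~4.3]{Sch16}}]\label{prop:robust}
If $g$ is strictly increasing and primitive recursive, then replacing $F_\alpha$ by $F_{g,\alpha}$ in the definition of $\fastf\alpha$ gives the same class.
\end{proposition}

We can now state the theorem to be proved. From here on, $k\ge1$ is fixed.

\begin{theorem}[Balasubramanian and Schmidt~\cite{BS26}]\label{thm:main}
For every $k\ge1$, coverability for $k$-NRCS is $\fastf{\Omega_k}$-complete.
\end{theorem}

\section{Lower Bound for Coverability of $k$-NRCS}\label{sec:lower}

We reduce from the problem in Proposition~\ref{prop:minsky} with $\alpha=\Omega_k$. Let $M$ be an instance, let $m=|M|$, and let $\theta=\Omega_{k+1}[m]$. This is a tower of $k$ copies of $\omega$ with $m+1$ on top, so $w(\theta)=m+1$. Write $\Phi$ for $\Phi_g$ with $g(n)=2n$, and set $N=\Phi(\theta,2m+2)$. By Lemma~\ref{lem:phi}(3),
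\begin{equation}\label{eq:budget}
N\ge H^\theta(m)=H^{\Omega_{k+1}}(m)=F_{\Omega_k}(m).
\end{equation}

Subsection~\ref{sub:programs} introduces programs over ordinals, states three results about them, and derives the lower bound. Subsections~\ref{sub:procedures} and~\ref{sub:nrcs} prove these results. Only the last subsection deals with the transitions of an NRCS.

\subsection{Programs over Ordinals}\label{sub:programs}

A \emph{program} has finitely many registers, each holding an ordinal. It is built by sequencing, nondeterministic choice (\texttt{either}, \texttt{or}) and nondeterministic repetition (\texttt{loop}, zero or more times) from five instructions. In these, $\reg x$ and $\reg y$ are distinct registers.
\begin{itemize}
\item \texttt{x := 0} and \texttt{x := y} are assignments.
\item \texttt{test x = y} blocks unless the two values are equal.
\item \texttt{push(x,y)} replaces $\reg x$ by $\reg x\oplus\omega^{\reg y}$.
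\item \texttt{pop(x,y)} removes some term $\omega^\beta$ from $\reg x$ and sets $\reg y$ to $\beta$. It blocks if $\reg x=0$.
\end{itemize}
We write \texttt{x++} for pushing a register that always holds $0$, which adds one to $\reg x$. We write \verb|x--| for popping into a register that is never read, which on natural numbers is a decrement. We also allow recursive procedures with local registers and one argument, passed by reference. At most $k+2$ calls may be active, and a further call blocks. Procedures are thus removed by unfolding.

A run leads from a valuation of the registers at the start of the program to a valuation at its end. It is \emph{perfect} if it follows the instructions and no register ever exceeds $\theta$. In a \emph{lossy} run there is no such bound, and at any moment any register may be lowered to any smaller ordinal. The first result says that an NRCS can behave like something between these two semantics.

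\begin{theorem}\label{thm:sim}
Given a program and $m$ in unary, one can construct in polynomial time a $k$-NRCS with the following properties. Every valuation $v$ with values at most $\theta$ has two encodings $C_{\mathit{in}}(v)$ and $C_{\mathit{out}}(v)$, computable in polynomial time from the trees of these values, and:
\begin{itemize}
\item if there is a perfect run from $v$ to $v'$, then $C_{\mathit{in}}(v)$ covers $C_{\mathit{out}}(v')$;
\item if $C_{\mathit{in}}(v)$ covers $C_{\mathit{out}}(v')$, then there is a lossy run from $v$ to $v'$.
\end{itemize}
\end{theorem}

The other two results provide procedures for stepping down and up. Both consult a global register $\reg n$ that holds a natural number, and both assign only to their argument and their local registers. In particular they never increase $\reg n$. A run of such a procedure goes \emph{from $(\alpha,n)$ to $(\alpha',n')$} if these are the values of its argument and of $\reg n$ before and after the run.

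\begin{theorem}\label{thm:prev}
There is a procedure \texttt{prev} such that:
\begin{itemize}
\item if $\beta<\alpha\le\theta$ and $\beta$ is $n$-narrow, there is a perfect run from $(\alpha,n)$ to $(\beta,n)$;
\item if there is a lossy run from $(\alpha,n)$ to $(\alpha',n')$, then $\alpha>0$ and $\alpha'\le\pi_n(\alpha)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:next}
There is a procedure \texttt{next} such that:
\begin{itemize}
\item if $0<\beta\le\theta$ and $\beta$ is $n$-narrow, there is a perfect run from $(\pi_n(\beta),n)$ to $(\beta,n)$;
\item if there is a lossy run from $(\alpha,n)$ to $(\alpha',n')$, then every $n'$-narrow ordinal below $\alpha'$ is at most $\alpha$.
\end{itemize}
\end{theorem}

\subparagraph*{The reduction.}
Assume these three theorems. Let $v_0$ be the valuation with $\reg x=\theta$, $\reg n=2m+2$ and all other registers $0$. Consider the following program.
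\begin{verbatim}
1  loop { prev(x);  c := n;  loop { c--; n++ } }
2  x := 0;  simulate M until it halts
3  loop { c := n;  n := 0;  loop { c--; c--; n++ };  next(x) }
4  set every register other than x and n to 0
\end{verbatim}
The inner loops of lines 1 and 3 double and halve $\reg n$, or produce a smaller result. In line~2, each counter of $M$ is a register $\reg d$, and $\reg n$ is the budget. An increment becomes \verb|n--; d++|, a decrement becomes \verb|d--; n++|, and a zero test becomes \texttt{d := 0}. When $M$ halts, we run \verb|loop { d--; n++ }| for each counter.

\emph{If $M$ halts, there is a perfect run from $v_0$ to $v_0$.}
Put $(\alpha_0,n_0)=(\theta,2m+2)$ and $(\alpha_{i+1},n_{i+1})=(\pi_{n_i}(\alpha_i),2n_i)$ as long as $\alpha_i>0$. This sequence ends in $(0,N)$, and each $\alpha_i$ is $n_i$-narrow. Line~1 follows the sequence, by Theorem~\ref{thm:prev}. By~\eqref{eq:budget}, line~2 has enough budget to simulate $M$, after which it restores $\reg n=N$. Line~3 follows the sequence backwards, by Theorem~\ref{thm:next}.

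\emph{If there is a lossy run from $v_0$ to $v_0$, then $M$ halts.}
We follow the quantity $\Phi(\reg x,\reg n)$. By Lemma~\ref{lem:phi}(1), losses do not increase it. Neither does an iteration of line~1 or line~3, say from $(\alpha,n)$ to $(\alpha',n')$:
\begin{itemize}
\item In line~1 we have $\alpha'\le\pi_n(\alpha)$ and $n'\le2n$. Hence $\Phi(\alpha',n')\le\Phi(\pi_n(\alpha),2n)=\Phi(\alpha,n)$.
\item In line~3 we have $2n'\le n$. If $\alpha'=0$, then $\Phi(\alpha',n')=n'\le\Phi(\alpha,n)$. Otherwise $\pi_{n'}(\alpha')\le\alpha$, and hence $\Phi(\alpha',n')=\Phi(\pi_{n'}(\alpha'),2n')\le\Phi(\alpha,n)$.
\end{itemize}
The quantity equals $N$ at both ends of the run, and it equals $\reg n$ during the simulation of $M$, where $\reg x=0$. So the simulation starts with $\reg n\le N$ and ends with $\reg n\ge N$. No simulated step increases the sum of $\reg n$ and the counters of $M$, so this sum is constant. Therefore none of these registers suffers a loss, and every \texttt{d := 0} finds $\reg d$ already zero. The simulation is thus a halting run of $M$.

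By Theorem~\ref{thm:sim}, $M$ halts if and only if $C_{\mathit{in}}(v_0)$ covers $C_{\mathit{out}}(v_0)$. The reduction takes polynomial time, which proves the lower bound in Theorem~\ref{thm:main}.

\subsection{Computing Predecessors and Successors}\label{sub:procedures}

Both procedures move their argument to a local register $\reg y$ and rebuild it term by term. The registers $\reg y,\reg u,\reg z,\reg c$ are local. By (O1), two observations hold in spite of losses. First, the natural sum of the terms popped from $\reg y$ is at most the initial argument. Second, the final argument is at most the natural sum of the terms pushed onto it.

We prove the claims on lossy runs by induction on the length of the run, and those on perfect runs by induction on the height of the desired result $\beta$. In the perfect runs, every nested call will have an exponent of $\beta$ as its own desired result. As $\beta\le\theta$ has height at most $k+1$, the limit of $k+2$ active calls is respected.

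\begin{proof}[Proof of Theorem~\ref{thm:prev}]
The procedure gives up one term. It then writes at most $n$ terms, each of which is either smaller than that one or obtained from another old term.
\begin{verbatim}
prev(x):
  y := x;  x := 0;  c := n;  pop(y,u)
  loop { c--
         either { z := u } or { pop(y,z); z++ }
         prev(z);  push(x,z) }
\end{verbatim}

\emph{Perfect runs.} Let $\kappa+\omega^e$ be the shortest prefix of the normal form of $\alpha$ that exceeds $\beta$. By (O2), $\beta$ is $\kappa$ followed by terms with exponents below $e$. Pop $\omega^e$ first. Then perform one iteration for each of the at most $n$ terms $\omega^b$ of $\beta$. For a term of $\kappa$, pop that term, so that $\reg z=b+1$. For any other term, take $\reg z=e$. In both cases $b<\reg z\le\theta$ and $b$ is $n$-narrow, so the nested call can produce $b$. At the end $\reg x=\beta$.

\emph{Lossy runs.} Let $\omega^e$ be the first term popped and $\omega^{e_1},\dots,\omega^{e_s}$ the later ones. Then $\omega^e\oplus\bigoplus_i\omega^{e_i}\le\alpha$, and in particular $\alpha>0$. There are at most $n$ iterations. By induction, the exponent pushed in the $j$-th iteration is at most some $n$-narrow $b_j$, where $b_j<e$ if the first branch was taken, and $b_j\le e_i$ if the iteration popped $\omega^{e_i}$. The ordinal $\beta=\bigoplus_j\omega^{b_j}$ is $n$-narrow. The iterations of the first kind contribute less than $\omega^e$ to it, by (O1), so $\beta<\alpha$. Hence $\alpha'\le\beta\le\pi_n(\alpha)$.
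\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:next}]
The procedure either adds one or performs a carry. A carry reads $n$ terms, keeps some of them, and replaces the others by a single term $\omega^{\reg u}$. The call to \texttt{prev} checks that $\reg u$ does not exceed a kept exponent.
\begin{verbatim}
next(x):
  either { x++ } or {
    y := x;  x := 0;  pop(y,u);  next(u);  c := 0;  c++
    loop { c++;  pop(y,z)
           either { next(z) } or { push(x,z); z++; prev(z) }
           test u = z }
    push(x,u);  test n = c }
\end{verbatim}

\emph{Perfect runs.} Write $\beta=\kappa+\omega^b$, where $\omega^b$ is the last term and $\kappa$ has $s<n$ terms. If $b=0$, then $\pi_n(\beta)=\kappa$ and \texttt{x++} suffices. Otherwise (O2) gives
\[
\pi_n(\beta)=\kappa+\omega^a\cdot(n-s),\qquad\text{where }a=\pi_n(b).
\]
Pop one copy of $\omega^a$ and let \texttt{next(u)} produce $b$. Then perform one iteration for each of the other $n-1$ terms. For a copy of $\omega^a$, let \texttt{next(z)} produce $b$. For a term $\omega^e$ of $\kappa$, push it and let \texttt{prev(z)} go from $e+1$ to $b$, which is possible because $b\le e$ and $b$ is $n$-narrow. All tests succeed, and at the end $\reg x=\beta$.

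\emph{Lossy runs.} After \texttt{x++} we have $\alpha'\le\alpha+1$, and the claim is clear. Consider a carry. Let $a_1,\dots,a_r$ be the popped exponents that are passed to \texttt{next}, including the first one. Let $e_1,\dots,e_s$ be the other popped exponents, and put $\kappa=\bigoplus_i\omega^{e_i}$. Let $b$ be the value of $\reg u$ when it is pushed. Then
\[
\kappa\oplus\bigoplus_{i=1}^r\omega^{a_i}\le\alpha,\qquad \alpha'\le\kappa\oplus\omega^b,\qquad n'\le r+s,
\]
where the last inequality comes from the final test.

After \texttt{next(u)} the register $\reg u$ never grows, so the tests ensure that $b$ is at most the result of every nested call. For the calls to \texttt{prev}, this gives $b\le e_i$ for all $i$, by Theorem~\ref{thm:prev}. Hence $\kappa\oplus\omega^b=\kappa+\omega^b$, and (O2) applies to this sum. For the calls to \texttt{next}, note that $\reg n\ge n'$ throughout. So by induction every $n'$-narrow ordinal below $b$ is at most every $a_i$.

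Now let $\gamma<\alpha'$ be $n'$-narrow. If $\gamma<\kappa$, then $\gamma\le\alpha$. Otherwise, by (O2), $\gamma$ is $\kappa$ followed by at most $n'-s\le r$ terms whose exponents are $n'$-narrow and below $b$. Therefore $\gamma\le\kappa\oplus\bigoplus_i\omega^{a_i}\le\alpha$.
\end{proof}

\subsection{Constructing the NRCS}\label{sub:nrcs}

It remains to prove Theorem~\ref{thm:sim}. Call a tree \emph{small} if its height is at most $k+1$ and each node at depth $k$ has at most $m+1$ children. The exponents of an ordinal that is at most $\omega^\beta$ are at most $\beta$. Applying this $k$ times shows that the tree of any $\alpha\le\theta$ is small.

\subparagraph*{Trees with cursors.}
We store one small tree for each register, and one for a scratch register $\reg s$. Each tree has a \emph{cursor} on one of its nodes, and four operations.
\begin{itemize}
\item \texttt{down} moves the cursor to some child.
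\item \texttt{new} creates a child and moves the cursor to it. It blocks if the tree would cease to be small.
\item \texttt{up} moves the cursor to the parent.
\item \texttt{drop} deletes the subtree at the cursor and moves the cursor to the parent. At the root, it deletes all other nodes instead.
\end{itemize}

To fit these trees into one configuration of height $k$, we merge their roots and omit the nodes at depth $k+1$, as in~\cite{BS26}. The common root is labelled by a control state, which will determine the depth of every cursor. Any other node of the tree of $\reg x$ is labelled $(\reg x,f,d)$. The flag $f\in\{0,1\}$ tells whether the node lies on the path to the cursor. The number $d\le m+1$ counts its children if the node has depth $k$, and is $0$ otherwise.

The flagged nodes of $\reg x$ form a single path, so a transition that reads flagged labels of $\reg x$ acts on exactly this path. Depending on the depth $i$ of the cursor, each operation is performed as follows, while the control state advances.
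\begin{center}
\small
\begin{tabular}{l|llll}
 & $i=0$ & $0<i<k$ & $i=k$ & $i=k+1$\\\hline
\texttt{down} & flag an $\reg x$-child & flag a child & check $d>0$ & block\\
\texttt{new} & create $(\reg x,1,0)$ & create $(\reg x,1,0)$ & increment $d$ if $d\le m$ & block\\
\texttt{up} & not used & unflag last node & unflag last node & no change\\
\texttt{drop} & reset all $(\reg x,0,d)$ & delete last node & delete last node & decrement $d$
\end{tabular}
\end{center}
Here ``last node'' is the last node of the flagged path, and in the last two columns $d$ is its number. Each entry needs $O(m)$ transitions.

\subparagraph*{The traversal.}
Let $S$ and $T$ be disjoint nonempty sets of registers. The subtrees at their cursors are called \emph{sources} and \emph{targets} respectively, and the targets are initially single nodes.
\begin{verbatim}
move(S,T):
  loop { down on all of S;  new on all of T;  move(S,T);  up on all of T }
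  drop on all of S
\end{verbatim}
Each recursive call works one level deeper. So \texttt{move} unfolds into a finite control whose states determine the depths of the cursors.

\begin{lemma}\label{lem:move}
A completed call of \texttt{move} drops all sources and gives all targets a common value $\tau$, which is at most the initial value of each source. If all sources have the same value $\sigma$, and giving this value to the targets keeps their trees small, then $\tau=\sigma$ is possible.
\end{lemma}

\begin{proof}
We use induction on the height of the sources. The $j$-th iteration removes one child subtree from each source. It adds to each target a child subtree of a common value $\tau_j$, which is at most the value of each removed subtree. By (O1), $\tau=\bigoplus_j\omega^{\tau_j}$ is at most the initial value of each source. For the second claim, perform one iteration for each term of $\sigma$, and choose in every source a child that represents this term.
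\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Between instructions, all cursors are at their roots and $\reg s=0$. We translate the instructions as follows.
\begin{verbatim}
x := 0       drop on x
x := y       drop on x;  move({y},{s});  move({s},{x,y})
test x = y   move({x,y},{s});  move({s},{x,y})
push(x,y)    move({y},{s});  new on x;  move({s},{x,y});  up on x
pop(x,y)     drop on y;  down on x;  move({x},{y})
\end{verbatim}
Let $C_{\mathit{in}}(v)$ and $C_{\mathit{out}}(v)$ store $v$, with the start and the end of the program as control state. The construction takes polynomial time. By the second part of Lemma~\ref{lem:move}, every step of a perfect run can be carried out exactly. This gives the first claim.

Conversely, by the first part of Lemma~\ref{lem:move}, every completed translation has the effect of its instruction combined with losses. For \texttt{x := y} and \texttt{push}, the loss lowers $\reg y$ to $\tau$ before the instruction. For \texttt{test}, both registers are lowered to $\tau$ before it. For \texttt{pop}, the loss lowers $\reg y$ after it. Now suppose that $C_{\mathit{in}}(v)$ reaches some $C\gis C_{\mathit{out}}(v')$. The control state of $C$ is the end of the program, so there is a lossy run from $v$ to the valuation $v''$ stored in $C$. Each tree of $v'$ is obtained from the corresponding tree of $v''$ by deleting subtrees. Hence $v'\le v''$ in every register, and a final loss leads to $v'$.
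\end{proof}

\section{Upper Bound for Coverability of $k$-NRCS}\label{sec:upper}

A sequence of trees $t_0,t_1,\dots$ is \emph{bad} if there are no $i<j$ with $t_i\lis t_j$. Subsection~\ref{sub:wsts} reduces the upper bound to the following estimate. Subsection~\ref{sub:patterns} introduces patterns, and Subsection~\ref{sub:length} uses them to prove the estimate.

\begin{theorem}\label{thm:length}
Let $g$ be strictly increasing with $g(x)\ge x^{k+2}$, and let $n\ge(|Q|+1)^{k+1}$. If $t_0,\dots,t_{L-1}$ is a bad sequence of $Q$-labelled trees of height at most $k$ with $|t_i|\le g^i(n)$ for all $i$, then $g^{L+1}(n)\le F_{g,\Omega_k}(n)$.
\end{theorem}

\subsection{$k$-NRCS as Well-Structured Transition Systems}\label{sub:wsts}

We use the standard backward search for well-structured systems~\cite{ACJT96,FS01}, in the form given in~\cite{SS13}.

\begin{lemma}\label{lem:wsts}
Suppose that $C\to C'$.
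\begin{enumerate}
\item If $D\gis C$, then $D\to D'\gis C'$ for some $D'$.
\item If $D\lis C'$, then $E\to E'\gis D$ for some $E'$ and some $E\lis C$ with $|E|\le|D|+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View $C$ as a part of $D$ and fire the same transition on the same path. Every node of $C$ is relabelled or deleted just as before, and the same nodes are created.

(2) View $D$ as a part of $C'$. Let $E$ be the part of $C$ formed by the path used in the step and the nodes of $D$ that already exist in $C$. The path adds at most $k$ nodes besides the root. Firing the same transition on this path gives a tree that contains $D$.
\end{proof}

A \emph{backward sequence} is a bad sequence of configurations $D_0,\dots,D_r$ with $D_0=C_f$ such that, for each $i<r$, we have $|D_{i+1}|\le|D_i|+k$ and $D_{i+1}\to E\gis D_i$ for some $E$.

\begin{lemma}\label{lem:backward}
$C_{\mathit{init}}$ covers $C_f$ if and only if some backward sequence ends in a configuration $D_r\lis C_{\mathit{init}}$.
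\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wsts}(1), every configuration above $D_i$ covers $C_f$ in $i$ steps. This gives one direction. For the other, take a shortest run $C_{\mathit{init}}=C_0\to\dots\to C_r\gis C_f$. Applying Lemma~\ref{lem:wsts}(2) from the end gives $D_0,\dots,D_r$ with $D_i\lis C_{r-i}$ and with all required properties except possibly badness. If $D_i\lis D_j$ with $i<j$, then $C_{r-j}$ is above $D_i$ and covers $C_f$ in $i$ steps. This gives a covering run of length $r-j+i<r$, a contradiction.
\end{proof}

The algorithm enumerates all backward sequences by exhaustive search. Suppose that $b\ge2$ bounds the size $m$ of the input, the lengths of these sequences and the sizes of their members. Then the search takes time at most $2^{b^c}$, for a constant $c\ge k+2$ that depends only on $k$.

Put $g(x)=2^{x^c}$ and $n=(m+1)^{k+1}$. Since $|D_i|\le m+ik\le g^i(n)$, Theorem~\ref{thm:length} applies to every backward sequence. So their lengths have a maximum $L$, and we may take $b=g^L(n)$. The running time is at most $g(b)=g^{L+1}(n)\le F_{g,\Omega_k}(n)$. By Proposition~\ref{prop:robust}, coverability is in $\fastf{\Omega_k}$.

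\subsection{Patterns and their Ranks}\label{sub:patterns}

\begin{definition}[Patterns]
A \emph{pattern} is a $Q$-labelled tree in which each edge is either \emph{plain} or \emph{starred}. Its child subtrees are its \emph{slots}, and a slot is plain or starred according to the edge above it.

A tree $t$ \emph{matches} a pattern $P$ if their roots have the same label and each child subtree of $t$ can be assigned to a slot of $P$ that it matches, in such a way that every plain slot receives exactly one subtree. A starred slot may receive any number.

The \emph{rank} $\rho(P)$ is the natural sum of $\rho(B)$ over the plain slots $B$ and of $\omega^{\rho(S)}$ over the starred slots $S$.
\end{definition}

In other words, the tree of $\rho(P)$ is obtained from $P$ by erasing the labels and contracting the plain edges. It has no more nodes than $P$ and no greater height.

\begin{example}
The pattern $q(a^*,b^*)$ has rank $2$ and is matched by a root $q$ with any number of leaves $a$ and $b$. Such a tree is not above $q(a,a,b)$ exactly when it matches $q(b^*)$, $q(a,b^*)$ or $q(a^*)$. These three patterns have rank $1$.
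\end{example}

The next lemma shows that this always happens.

\begin{lemma}\label{lem:split}
Let $t$ be a tree of height at most $h$ that matches $P$. There is a list $P/t$ of fewer than $|t|$ patterns such that:
\begin{enumerate}
\item every $P'$ in $P/t$ satisfies $\rho(P')<\rho(P)$ and $|P'|\le|P|\cdot|t|^h$;
\item every tree $u$ that matches $P$ and satisfies $t\not\lis u$ matches a pattern in $P/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. If $t$ is a single node, the empty list works. Otherwise fix an assignment of the child subtrees of $t$ to the slots of $P$. The list contains the following modifications of $P$.
\begin{itemize}
\item For each plain slot $B$, which receives a subtree $t'$, and each $B'$ in $B/t'$: replace $B$ by the plain slot $B'$.
\item For each starred slot $S$, which receives subtrees $t_1,\dots,t_d$, and each $1\le i\le d$: replace $S$ by $i-1$ plain copies of $S$ and one starred slot for each pattern in $S/t_i$.
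\end{itemize}
Each child subtree $t'$ of $t$ accounts for at most $|t'|$ patterns, so there are fewer than $|t|$ in all.

(1) A modification of the first kind replaces the summand $\rho(B)$ of the rank by a smaller one. A modification of the second kind replaces $\omega^{\rho(S)}$ by finitely many summands $\rho(S)$ and $\omega^{\rho(S')}$ with $\rho(S')<\rho(S)$. Each of these is below $\omega^{\rho(S)}$, so the rank decreases by (O1). For the size, note that in both cases one slot is replaced by at most $|t|$ slots, since $i-1+|t_i|\le|t|$. Each new slot is at most $|t|^{h-1}$ times as large as the old one.

(2) Fix an assignment for $u$. Suppose that in every slot the subtrees of $t$ were $\lis$-below pairwise distinct subtrees of $u$. Then $t\lis u$, so this must fail in some slot.

If it fails in a plain slot $B$, which receives $t'$ and $u'$, then $t'\not\lis u'$. So $u'$ matches some $B'$ in $B/t'$, and $u$ matches the corresponding modification.

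If it fails in a starred slot $S$, greedily choose distinct subtrees $u_1\gis t_1$, $u_2\gis t_2$, and so on, among those of $u$ in this slot. The process gets stuck at some $i\le d$. None of the remaining subtrees of $u$ in this slot is above $t_i$, so each of them matches a pattern in $S/t_i$. Assigning $u_1,\dots,u_{i-1}$ to the plain copies of $S$ shows that $u$ matches the modification for $S$ and $i$.
\end{proof}

\subsection{Upper Bounds in the Fast-Growing Hierarchy}\label{sub:length}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
We construct lists of patterns $\mathcal L_0,\dots,\mathcal L_L$ such that $\mathcal L_i$ has at most $g^i(n)$ nodes in total and every $t_j$ with $j\ge i$ matches a pattern in $\mathcal L_i$.

The list $\mathcal L_0$ has one pattern for each root label. In these patterns, every node at depth less than $k$ has one starred slot for each label in $Q$. Every tree of height at most $k$ matches one of them, and their total size is $|Q|+\dots+|Q|^{k+1}\le n$.

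For $i<L$, choose $P$ in $\mathcal L_i$ that $t_i$ matches, and replace it by the patterns in $P/t_i$ to obtain $\mathcal L_{i+1}$. The sequence is bad, so by Lemma~\ref{lem:split}(2) every later tree still matches a pattern. The total size grows by a factor of at most $|t_i|^{k+1}$, so it is at most $g^i(n)^{k+2}\le g^{i+1}(n)$.

Let $\beta_i=\bigoplus_{P\in\mathcal L_i}\omega^{\rho(P)}$. Lemma~\ref{lem:split}(1) and (O1) give $\beta_0>\beta_1>\dots>\beta_L$. The tree of $\beta_i$ consists of a root above the contracted patterns of $\mathcal L_i$. Hence $\beta_i$ is $g^i(n)$-narrow. Also, $\beta_0$ has height at most $k+1$, so $\beta_0<\Omega_{k+1}$. By Lemma~\ref{lem:phi}(2) and~(1),
\[
F_{g,\Omega_k}(n)\ge\Phi_g(\Omega_{k+1},n)\ge\Phi_g(\beta_0,g(n))\ge\dots\ge\Phi_g(\beta_L,g^{L+1}(n))\ge g^{L+1}(n).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications}\label{sec:appl}

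Our reduction makes little use of resets. This gives a slightly stronger lower bound, and also a direct proof of the bound for NCS that was claimed in~\cite{DT16} and proved in~\cite{DMS26}.

\begin{corollary}
For every $k\ge1$, coverability is $\fastf{\Omega_k}$-hard for $k$-NRCS in which all resets are applied at the root, and also for $(k+1)$-NCS.
\end{corollary}

\begin{proof}
In Subsection~\ref{sub:nrcs}, resets occur only in \texttt{drop} at the root of a register. This proves the first claim. For the second, do not merge the roots of the registers. Keep them as children of the node that carries the control state, each labelled by the name of its register. The height becomes $k+1$. A \texttt{drop} at the root of a register now deletes that child and creates it again, and the other operations pass through it unchanged.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have reproved that coverability for $k$-NRCS is $\fastf{\Omega_k}$-complete for every $k\ge1$, with one monotone function serving both bounds. The lower bound uses the model only through Theorem~\ref{thm:sim}, so it carries over to any system that implements our five instructions with losses. We made no attempt to optimise the control function in Theorem~\ref{thm:length}, and~\cite{BS26} gives more explicit length bounds for nested multisets. Our argument does not close the gap between $\fastf{\Omega_{k-1}}$ and $\fastf{\Omega_k}$ for $k$-NCS.

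\end{document}
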